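\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}

\title[Renormalized volume and horizon area]{A sharp volume comparison theorem for asymptotically hyperbolic manifolds of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that the Anti-deSitter-Schwarzschild manifold is the unique minimizer of the renormalized volume among asymptotically hyperbolic $n$-manifolds with scalar curvature at least $-n(n-1)$ and given horizon area. The result holds for all $n \geq 3$, and the horizon may have any number of components. Brendle and Chodosh had proved it for a connected horizon in dimension three.
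\end{abstract}
\maketitle

\section{Introduction}

Fix $n \geq 3$, and write the metric of hyperbolic $n$-space as
\[\bar{g} = \frac{1}{1+s^2} \, ds \otimes ds + s^2 \, g_{S^{n-1}}.\]
We call a manifold $(M,g)$, possibly with compact boundary, asymptotically hyperbolic if the complement of a compact set is identified with a region $\{s > R_0\}$ on which $|g-\bar{g}|_{\bar{g}} = O(s^{-\tau})$ for some $\tau > n-1$ and $|\bar{D}(g-\bar{g})|_{\bar{g}} = o(1)$. Its renormalized volume is
\[V(M,g) = \lim_{R \to \infty} \big( \vol(M \setminus \{s > R\},g) - \vol(\{s \leq R\},\bar{g}) \big).\]
The basic example is the Anti-deSitter-Schwarzschild metric
\[\bar{g}_m = \frac{1}{1+s^2-m \, s^{2-n}} \, ds \otimes ds + s^2 \, g_{S^{n-1}}, \qquad s \geq s_0,\]
where $m>0$ and $s_0^{n-2}+s_0^n = m$. We write $V_m$ for its renormalized volume. Its boundary has area $A_m = \omega \, s_0^{n-1}$, where $\omega$ is the area of the unit sphere $S^{n-1}$.

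Brendle and Chodosh \cite{BC} proved that $V(M,g) \geq V_m$ if $n=3$, $M$ is the complement of a compact set in hyperbolic space, the scalar curvature is at least $-6$, and $\partial M$ is a connected outermost minimal surface of area at least $A_m$. We remove the restrictions on the dimension, the topology, and the number of boundary components.

\begin{theorem}
\label{main}
Let $(M,g)$ be a connected orientable manifold of dimension $n \geq 3$ with the following properties:
\begin{itemize}
\item $(M,g)$ is asymptotically hyperbolic.
\item Its scalar curvature satisfies $R_g \geq -n(n-1)$.
\item The boundary $\partial M$, which may be disconnected, is minimal, and no hypersurface enclosing it has smaller area. Its total area is at least $A_m$, where $m>0$.
\end{itemize}
Then $V(M,g) \geq V_m$. Equality forces $(M,g)$ to be isometric to the Anti-deSitter-Schwarzschild manifold of mass $m$.
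\end{theorem}

For $n \leq 7$, an outermost minimal boundary has least area among enclosing hypersurfaces. For $n=3$, our asymptotic conditions are those of \cite{BC}. Hence Theorem \ref{main} contains the main result of that paper.

Chodosh \cite{Chodosh} gave a variant of \cite{BC} for boundaries of mean curvature $2$. In the absence of a boundary, Hu, Ji, and Shi \cite{HJS} proved that $V \geq 0$ for metrics close to the hyperbolic one. Dahl, Kr\"oncke, and McCormick \cite{DKM} extended $V$ to slower decay rates, which we do not consider. Positivity of their invariant in dimension three is due to Kr\"oncke, Oronzio, and Pinoy \cite{KOP} under a topological assumption, and to McCormick \cite{McCormick} in general. Theorem \ref{main} is the counterpart for the renormalized volume of the Riemannian Penrose inequality \cite{HI}, \cite{Bray2}, \cite{BZ1}. See \cite{OpenAI} for a Penrose inequality for the mass of asymptotically hyperbolic three-manifolds. We use none of these inequalities.

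The argument in \cite{BC} rests on the inverse mean curvature flow and the Gauss-Bonnet theorem, and so needs connected two-dimensional surfaces. Our proof has three different ingredients. First, we cut $M$ along a hypersurface beyond which the isoperimetric profile is at least that of the model. Isoperimetric surfaces were brought into this subject by Bray \cite{Bray1}. Second, we double the exterior region and close up one end conformally. The positive mass theorem then bounds $V$ from below by a conformal energy. This construction goes back to Bunting and Masood-ul-Alam \cite{BM} and Bray \cite{Bray2}, and was applied to non-minimal boundaries by Hirsch and Miao \cite{HM}. Third, we estimate the energy level set by level set, in the spirit of the method of Bossel and Daners for Robin problems (see \cite{Daners}). Here the main difficulty is that the conformal factor is not constant along the cut.

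\section{A lower bound for the renormalized volume}

Put $k = \frac{n-2}{2}$, $q = \frac{n}{n-2}$, and
\[U(\rho) = 1 - \frac{n}{2} \, \rho + k \, \rho^q.\]
The function $U$ is strictly convex on $[0,\infty)$, with $U(1) = U'(1) = 0$ and $U(\rho) - \rho \, U'(\rho) = 1-\rho^q$. For a metric $\gamma$ and a function $\varphi \geq 0$, let
\[e_\gamma(\varphi) = \frac{1}{k} \, |\nabla \varphi|^2 + U(\varphi^2) + \frac{R_\gamma+n(n-1)}{2(n-1)} \, \varphi^2.\]
For a compact domain $D$ with outward mean curvature $H$, let
\[\mathcal{Y}(\varphi;D) = \int_D (e_\gamma(\varphi)-1) + \frac{1}{n-1} \int_{\partial D} H \, \varphi^2.\]
If $\varphi>0$, this depends only on the metric $\hat{g} = \varphi^{2/k} \gamma$, since it equals $\int_D (k + \frac{R_{\hat{g}}}{2(n-1)}) + \frac{1}{n-1} \int_{\partial D} H_{\hat{g}}$, computed with respect to $\hat{g}$.

Let $x$ be the coordinate in the Poincar\'e ball model, and let $Y = \sum_i x^i \partial_i$ near infinity. We use the positive mass theorem in the following form. Suppose that $(X,\hat{g})$ is connected, orientable, and asymptotically hyperbolic without boundary, that $R_{\hat{g}} = -n(n-1)$, and that $\hat{g}-\bar{g}$ and all its derivatives are $O(s^{-\tau})$ for some $\tau \in (n-1,n)$. Then
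\begin{equation}
\label{pmt}
\lim_{R \to \infty} \int_{\{s=R\}} (\Ric_{\hat{g}} + (n-1) \, \hat{g})(Y,\nu) \leq 0.
\end{equation}
Indeed, the limit is a negative multiple of the total energy by \cite{Herzlich}, and the energy is nonnegative. The latter is proved in \cite{Wang}, \cite{CH} for spin manifolds, which covers $n=3$. In general it is Theorem 1.1 of \cite{HKLZ}, which builds on \cite{BW}.

\begin{proposition}
\label{positive}
Let $(X,\gamma)$ be orientable and asymptotically hyperbolic without boundary, with $\gamma = \bar{g}$ outside a compact set. Then
\[V(X,\gamma) \geq \inf \Big \{ \int_X e_\gamma(\varphi) : \varphi \geq 0, \ \varphi-1 \in H^1(X) \Big \}.\]
\end{proposition}

\textbf{Proof.}
On closed components we take $\varphi=0$, so we may assume that $X$ is connected. Let $v(\gamma)$ be the left hand side minus the right hand side. By the invariance of $\mathcal{Y}$, a compactly supported conformal change does not affect $v(\gamma)$.

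The functional is coercive, so it has a minimizer $\varphi$. This function is smooth and positive, and $\hat{g} = \varphi^{2/k} \gamma$ has scalar curvature $-n(n-1)$. Near infinity, $\varphi \to 1$ and $\Delta(\varphi-1) = (n+o(1))(\varphi-1)$. Using $s^{-\tau}$ as a barrier, we see that $\varphi-1$ and its derivatives are $O(s^{-\tau})$ for every $\tau<n$. Hence \eqref{pmt} applies to $\hat{g}$.

Attach $\{|x| \geq 1\} \subset \mathbb{R}^n$ to $X$. The resulting manifold carries a metric $\tilde{\gamma}$ which is conformal to $\gamma$ on $X$ and Euclidean on $\{|x| \geq r_0\}$ for some $r_0<1$. Extend $Y$ from this region to a smooth vector field, and let $\Phi_t$ be its flow. For $t \geq 0$, choose a smooth family of metrics $\gamma_t$ on $X$, conformal to $\Phi_t^* \tilde{\gamma}$ and equal to $\bar{g}$ outside a fixed compact set, with $\gamma_0 = \gamma$.

The minimizers are locally uniformly bounded in $t$ as elements of $1+H^1$. So $v(\gamma_t)$ is locally Lipschitz, and at almost every $t$ its derivative can be computed with the minimizer $\varphi$ held fixed. The compactly supported tensor $\varphi^{2/k} \partial_t \gamma_t$ differs from $\mathcal{L}_Y \hat{g}$ by a multiple of $\hat{g}$. The tensor $\Ric_{\hat{g}} + (n-1) \hat{g}$ is trace-free and divergence-free. Therefore, for large $R$,
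\begin{align*}
\frac{d}{dt} v(\gamma_t) &= \frac{1}{2(n-1)} \int_X \langle \Ric_{\hat{g}} + (n-1) \hat{g},\varphi^{2/k} \partial_t \gamma_t \rangle \, d\!\vol_{\hat{g}} \\
&= \frac{1}{n-1} \int_{\{s=R\}} (\Ric_{\hat{g}} + (n-1) \hat{g})(Y,\nu) \leq 0.
\end{align*}

Finally, let $\varepsilon = e^{-t}$ be small. In the coordinate $e^{-t} x$ on $\Phi_t(X)$, the conformal class of $\gamma_t$ contains a metric which equals $\bar{g}$ outside the coordinate sphere of radius $\varepsilon$. Take a test function which vanishes inside the sphere of radius $2\varepsilon$ and equals $1$ outside the sphere of radius $3\varepsilon$. This gives $v(\gamma_t) \geq -C \varepsilon^{n-2}$. Letting $t \to \infty$, we obtain $v(\gamma) \geq 0$. \\

Now let $(E,g)$ be orientable and asymptotically hyperbolic with boundary $\Sigma$, and suppose that $g=\bar{g}$ outside a compact set. We do not require $E$ to be connected. Let $H$ be the mean curvature of $\Sigma$ with respect to the normal pointing into $E$.

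Take two copies $E_+$ and $E_-$ of $E$. Attach the ball $D = \{|x| \geq 1\} \cup \{\infty\}$ to $E_-$ along the sphere at infinity. This yields a compact conformal manifold $Z$ with boundary $\Sigma$, on which we choose a representative metric equal to $g$ near $\Sigma$. Let $X = E_+ \cup_\Sigma Z$. For $\varphi \geq 0$ with $\varphi-1 \in H^1(X)$, put
\[J(\varphi) = \int_{E_+} e_g(\varphi) - \frac{1}{n-1} \int_\Sigma H \, \varphi^2 + \mathcal{Y}(\varphi;Z).\]

\begin{corollary}
\label{double}
We have $V(E_+,g) \geq \inf J$. This remains true if the metric is changed on a compact subset of the interior of $E_+$ alone.
\end{corollary}

\textbf{Proof.}
We smooth the corner, as in \cite{Miao}. Near $\Sigma$, the metric on $X$ has the form $dr^2 + \gamma_{|r|}$. Replace $|r|$ by a smooth convex function $\lambda(r)$ which equals $|r|$ for $|r| \geq \delta$. On $\{|r| \leq \delta\}$, the new scalar curvature is $-2(H+O(\delta)) \lambda'' + O(1)$, and $\int \lambda'' = 2$. By the trace inequality, the functionals in Proposition \ref{positive} are uniformly coercive. As $\delta \to 0$, they converge to $J + \vol(Z)$ uniformly on bounded sets. Their infima therefore converge to $\inf J + \vol(Z)$, while the renormalized volumes converge to $V(E_+,g) + \vol(Z)$. \\

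\section{Comparison with the model}

Write $\bar{g}_m = dr^2 + s(r)^2 g_{S^{n-1}}$ with $r \geq 0$, and denote $r$-derivatives by dots. For $A \geq A_m$, let $F(A) = F_m(A)$ be the volume between the horizon and the coordinate sphere of area $A$. Then $1/F'(A)$ is the mean curvature of that sphere.

Fix a sphere $\{r=r_1\}$ with $r_1 \geq 0$. Let $A_1$ be its area and $(n-1)b$ its mean curvature. On $\{r \geq r_1\}$ we use as a coordinate the volume $w$ enclosed between this sphere and a larger one. The area of the larger sphere is denoted by $I(w)$. Thus $I(0) = A_1$, $F(I(w)) = F(A_1)+w$, and $I' = (n-1) \dot{s}/s$.

The double of $\{r \geq r_1\}$ is conformal to the complement of a ball in hyperbolic space. To see this, put $\ell(r) = \int_r^\infty s^{-1} dr$ and define $u_\pm$ by
\[\sinh u_+ = \frac{1}{\sinh \ell(r)}, \qquad \sinh u_- = \frac{1}{\sinh (2\ell(r_1)-\ell(r))}.\]
Then $\dot{u}_\pm = \pm s^{-1} \sinh u_\pm$. So the functions $\bar{\rho}_\pm = (s^{-1} \sinh u_\pm)^{n-2}$ satisfy
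\[\bar{\rho}_\pm^{1/k} \, \bar{g}_m = du_\pm^2 + \sinh^2 u_\pm \, g_{S^{n-1}}.\]
The missing ball $B$ has radius $u_\infty = \lim_{r \to \infty} u_- > 0$. The logarithmic derivatives of $\bar{\rho}_+$ and $\bar{\rho}_-$ in $r$ are $(n-2)\zeta$ and $-(n-2)\eta$, where
\[\zeta = \frac{\cosh u_+ - \dot{s}}{s}, \qquad \eta = \frac{\cosh u_- + \dot{s}}{s}.\]
We regard all of these as functions of $w$. The values $\zeta_0,\eta_0$ at $w=0$ satisfy $\eta_0-\zeta_0 = 2b$. Put $\bar{\rho}(y) = \bar{\rho}_+(y)$ for $y \geq 0$ and $\bar{\rho}(y) = \bar{\rho}_-(-y)$ for $y \leq 0$, and let
\[K(y) = -\int_y^\infty U'(\bar{\rho}).\]
We set $\bar{\rho}(\infty)=1$, and we agree that $K$, $\zeta$, and any term containing $\zeta$ as a factor vanish at $\infty$.

\begin{lemma}
\label{model}
The model has the following properties.
\begin{itemize}
\item[(a)] $\bar{\rho}$ increases from $0$ to $1$, so $K$ is convex. The function $\zeta$ is positive and decreasing. Moreover, $b$, $\zeta$, and $\eta$ are at most $2\sqrt{1+s_0^{-2}}$.
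\item[(b)] We have
\begin{gather*}
\zeta(w) I(w) = k \int_w^\infty \zeta^2 + K(w), \\
\eta(w) I(w) = \eta_0 A_1 + k \int_0^w \eta^2 + K(-w) - K(0), \\
V_m - F(A_1) = \int_0^\infty (1-\bar{\rho}^q) - \int_{-\infty}^0 \bar{\rho}^q - \vol(B).
\end{gather*}
\item[(c)] There is $w_\sharp \in [0,\infty]$ such that $\eta \geq \eta_0$ and $I' \geq (n-1)b$ for $w \leq w_\sharp$, while $\eta \leq \eta_0$ for $w \geq w_\sharp$.
\item[(d)] If $0 \leq y \leq \infty$ and $0 \leq w \leq w_\sharp$, then
\[\zeta(y) \, (I(y+w)-I(y)) + 2b^2 w \geq (n-3) \, b \, \zeta(y) \, w.\]
\item[(e)] $V_m$ is a continuous and strictly increasing function of $m$.
\end{itemize}
\end{lemma}

The proof is in Appendix \ref{app.model}.

Let $(E,g)$ be as in Corollary \ref{double}. For a bounded relatively open set $G \subset E$, let $P(G)$ be its perimeter in the interior of $E$. We consider measures $\sigma$ on $\Sigma$ which are absolutely continuous, have total mass $A_1$, and satisfy two conditions with constants $\varepsilon>0$ and $L>1$. The first is that
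\begin{equation}
\label{iso}
P(G) + \sigma(\Sigma \setminus G) \geq I(\vol(G)) - \varepsilon
\end{equation}
for all $G$. The second is that
\begin{equation}
\label{trace}
\begin{split}
\frac{1}{n-1} \int_\Sigma H \varphi^2 \leq{}& b \int_\Sigma \min\{\varphi^2,L\} \, d\sigma + \varepsilon \\
&+ \int_{\{\varphi^2>L\}} \Big ( \frac{1}{k} |\nabla \varphi|^2 + U(\varphi^2) - \varphi^2 - 1 \Big )
\end{split}
\end{equation}
for all smooth $\varphi>0$ on $E$ for which $\{\varphi^2>L\}$ is bounded. One should think of $\sigma$ as the area measure, and of \eqref{trace} as the condition $H \leq (n-1)b$.

\begin{proposition}
\label{energy}
Suppose that \eqref{iso} and \eqref{trace} hold, and that the function $f = \max\{-R_g-n(n-1),0\}$ is at most $1$. Then
\[\inf J \geq V_m - F(A_1) - C \Big ( \varepsilon + \int_E f \Big ),\]
where $C$ depends only on $n$, $L$, and a positive lower bound for $m$.
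\end{proposition}

\textbf{Proof.}
By density, it suffices to treat positive continuous functions $\varphi$ which are smooth on $E_+$ and on $Z$. Write the corresponding conformal metric as $\hat{g} = \rho^{1/k} g$ on each of $E_\pm$. On the interior of $D$, write it as $\rho^{1/k}$ times the complete hyperbolic metric. From now on $\varphi = \sqrt{\rho}$ on these three sets. Note that $\rho \to 0$ at infinity in $E_-$ and in $D$. We may also assume that $\rho = 1-\delta s^{-n}$ near infinity in $E_+$ for some $\delta>0$, and that all level sets of $\rho$ have volume zero.

\smallskip
\textit{Step 1: The level sets.} For $t>0$, let
\begin{gather*}
w_+(t) = \vol(E_+ \cap \{\rho<t\}), \qquad w_-(t) = \vol(E_- \cap \{\rho>t\}), \\
y(t) = w_+(t)-w_-(t), \qquad a(t) = \sigma(\{\rho>t\}).
\end{gather*}
Let $P_\pm(t)$ be the area of $E_\pm \cap \{\rho=t\}$. We have $w_+ = y = \infty$ for $t \geq 1$. On $(0,1)$, the function $y$ is continuous and increases from $-\infty$ to $\infty$, and $dy$ is the push-forward under $\rho$ of the volume of $E_+ \cup E_-$. By \eqref{iso}, for almost every $t$,
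\begin{equation}
\label{perimeters}
P_+ \geq I(w_+) - a - \varepsilon \quad (t<1), \qquad P_- \geq I(w_-) - A_1 + a - \varepsilon.
\end{equation}

Define bounded functions $\xi_\pm(t) \geq 0$ as follows:
\[\begin{array}{llll}
\text{(I)} & w_- \leq w_\sharp, \ y \geq 0: & \xi_+ = \zeta(y), & \xi_- = \zeta(y)+2b; \\[1mm]
\text{(II)} & w_- \leq w_\sharp, \ y<0: & \xi_+ = \sqrt{\eta(-y)^2 - \eta_0^2 + \zeta_0^2}, & \xi_- = \eta(-y); \\[1mm]
\text{(III)} & w_- > w_\sharp: & \xi_+ = \zeta(w_+), & \xi_- = \eta(w_-).
\end{array}\]
As $t$ decreases these ranges occur in this order, though (II) or (III) may be empty. Let $\xi = \xi_\pm(\rho)$ on $E_\pm$, and put
\[\Xi(t) = k \int_{(E_+ \cup E_-) \cap \{\rho>t\}} \xi^2, \qquad \Lambda = \xi_+ P_+ + \xi_- P_- - 2ba - \Xi - K(y).\]

\smallskip
\textit{Step 2: We claim that $\Lambda \geq -C\varepsilon$ almost everywhere.} We omit the error terms coming from \eqref{perimeters}. Let
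\[\lambda(y) = k \, ((\zeta(y)+2b)^2 - \zeta(y)^2) = 2(n-2) \, b \, (\zeta(y)+b).\]
This function is nonincreasing, and $\lambda(0) = k(\eta_0^2-\zeta_0^2) = (n-2) \, b \, (\eta_0+\zeta_0)$.

In range (I), the monotonicity of $\lambda$ gives
\begin{equation}
\label{XiI}
\Xi \leq k \int_y^\infty \zeta^2 + \lambda(y) \, w_-.
\end{equation}
Hence $\Xi + K(y) \leq \zeta(y) I(y) + \lambda(y) w_-$. The terms involving $a$ cancel, and Lemma \ref{model}(c),(d) give
\begin{align*}
\Lambda &\geq \zeta(y) \, (I(y+w_-)-I(y)) + (\zeta(y)+2b) \, (I(w_-)-A_1) - \lambda(y) \, w_- \\
&\geq \zeta(y) \, (I(y+w_-)-I(y)) + 2b^2 w_- - (n-3) \, b \, \zeta(y) \, w_- \geq 0.
\end{align*}

In range (II), we have $k\xi_+^2 = k\xi_-^2 - \lambda(0)$. Starting from \eqref{XiI} at $y=0$, we obtain
\begin{equation}
\label{XiII}
\Xi \leq k \int_0^\infty \zeta^2 + k \int_0^{-y} \eta^2 + \lambda(0) \, w_+.
\end{equation}
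By Lemma \ref{model}(b), this means
\begin{equation}
\label{fluxII}
\Xi + K(y) \leq \eta(-y) I(-y) - 2bA_1 + \lambda(0) \, w_+.
\end{equation}
Consequently,
\begin{align*}
\Lambda \geq{}& \xi_+ (I(w_+)-A_1) + \xi_- (I(w_-)-I(w_- - w_+)) - \lambda(0) \, w_+ \\
&+ (A_1-a) \, (\xi_+ - \xi_- + 2b).
\end{align*}
Here $w_+ < w_- \leq w_\sharp$, so $\xi_- \geq \eta_0$ and $\xi_+ \geq \zeta_0$. The first line is therefore at least $(n-1) b (\zeta_0+\eta_0) w_+ - \lambda(0) w_+ \geq 0$. The second line is nonnegative because $\xi_- - \xi_+ = (\eta_0^2-\zeta_0^2)/(\xi_-+\xi_+) \leq 2b$.

Before turning to range (III), we note that
\begin{equation}
\label{XiIII}
\Xi \leq k \int_{w_+}^\infty \zeta^2 + k \int_0^{w_-} \eta^2
\end{equation}
in ranges (I) and (II). Indeed, subtract the right hand side from that of \eqref{XiI} or \eqref{XiII}. The result is at most $k w_- ((\zeta(y)+2b)^2 - \eta_0^2) \leq 0$ in the first case, and at most $w_+ (k\zeta_0^2 - k\eta_0^2 + \lambda(0)) = 0$ in the second. In range (III) the two sides of \eqref{XiIII} change at the same rate, so \eqref{XiIII} persists. By convexity, $K(y) \leq K(w_+) + K(-w_-) - K(0)$. Thus
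\begin{equation}
\label{fluxIII}
\Xi + K(y) \leq \zeta(w_+) I(w_+) + \eta(w_-) I(w_-) - \eta_0 A_1.
\end{equation}
In range (III), this implies
\[\Lambda \geq a \, (\zeta_0-\zeta(w_+)) + (A_1-a) \, (\eta_0-\eta(w_-)) \geq 0.\]
The claim is proved.

\smallskip
\textit{Step 3: Integration over the levels.} Regard $\bar{\rho}$ as the function $\bar{\rho}(y(\rho))$ on $E_+ \cup E_-$. We have
\begin{equation}
\label{pointwise}
\begin{split}
\frac{1}{k} |\nabla \varphi|^2 + U(\rho) ={}& \xi \, |\nabla \rho| - (k\xi^2 - U'(\bar{\rho})) \, \rho + 1 - \bar{\rho}^q \\
&+ \frac{1}{k} \, (|\nabla \varphi| - k\xi\varphi)^2 + \big[ U(\rho) - U(\bar{\rho}) - U'(\bar{\rho}) (\rho-\bar{\rho}) \big].
\end{split}
\end{equation}
Both terms in the second line are nonnegative. We use \eqref{pointwise} on $\{\rho \leq L\}$. On $\{\rho>L\}$ we use \eqref{trace}, once on each sheet. This leaves the integrand $1$ there, which exceeds $-k\xi^2 L$, and on this set $\bar{\rho}=1$.

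Let $c>0$ be so small that $\rho>c$ on $E_+$. The co-area formula and Fubini's theorem give
\begin{align*}
&\int_{E_+} e_g(\varphi) + \int_{E_- \cap \{\rho>c\}} (e_g(\varphi)-1) - \frac{2}{n-1} \int_\Sigma H\rho \\
&\geq \int_0^\infty (1-\bar{\rho}^q) - \int_{-w_-(c)}^0 \bar{\rho}^q + \int_c^L \Lambda \, dt \\
&\quad - c \, \big( \Xi(c) + K(y(c)) + 2bA_1 \big) - 2\varepsilon - 2L \int_E f.
\end{align*}
Since $w_+(c)=0$, \eqref{fluxII} and \eqref{fluxIII} show that $\Xi(c) + K(y(c)) + 2bA_1 \leq \eta(w) I(w)$, where $w = w_-(c)$.

Let $S_c = E_- \cap \{\rho=c\}$ and $\beta = c^{1/(n-2)}$. As $c \to 0$, $S_c$ converges smoothly to $\partial D$ in $Z$. In the upper half-space model, it is locally the graph of a function which is $O(\beta)$ together with its derivatives. So its mean curvature is $n-1+O(\beta^2)$. If $\omega \vartheta^{n-1}$ denotes the $\hat{g}$-area of $\partial D$, then $\area(S_c)$ and $(n-1)w$ are both asymptotic to $\omega (\vartheta/\beta)^{n-1}$. Using \eqref{perimeters}, we obtain
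\[\frac{c}{n-1} \int_{S_c} H = c \, \area(S_c) + o(1) \geq c \, I(w) - o(1).\]
In the model, $s(\eta-1) \to \cosh u_\infty$ at infinity. Hence
\[c \, I(w) \, (1-\eta(w)) \to -\omega \, \vartheta^{n-2} \cosh u_\infty.\]
We now let $c \to 0$, and use Step 2 and the conformal invariance of $\mathcal{Y}$. This gives
\begin{equation}
\label{sheets}
\begin{split}
J(\varphi) - \mathcal{Y}(\varphi;D) \geq{}& \int_0^\infty (1-\bar{\rho}^q) - \int_{-\infty}^0 \bar{\rho}^q \\
&- \omega \, \vartheta^{n-2} \cosh u_\infty - C \Big ( \varepsilon + \int_E f \Big ).
\end{split}
\end{equation}

\smallskip
\textit{Step 4: The ball $D$.} The estimate needed here is a form of the sharp Sobolev trace inequality (cf. \cite{CL}), and the same argument proves it. Write the metric of $B$ as $\rho_*^{1/k} (dr^2 + \sinh^2 r \, g_{S^{n-1}})$, where
\[\rho_* = \Big ( \frac{\sinh u}{\sinh r} \Big )^{n-2}, \qquad \tanh \frac{u}{2} = \tanh \frac{u_\infty}{2} \, \tanh \frac{r}{2}.\]
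Let $\xi_* = (\cosh r - \cosh u)/\sinh r \geq 0$ and $I_* = \omega \sinh^{n-1} r$. As functions of the enclosed hyperbolic volume $w$, they satisfy $\xi_* I_* = \int_0^w (k\xi_*^2 - U'(\rho_*))$.

Put $w(t) = \vol(D \cap \{\rho>t\})$, and apply \eqref{pointwise} with $\xi = \xi_*(w(\rho))$ and $\bar{\rho} = \rho_*(w(\rho))$. By the hyperbolic isoperimetric inequality, each level set $\{\rho=t\}$ has area at least $I_*(w(t))$. As in Step 3, we find
\[\mathcal{Y}(\varphi;D \cap \{\rho \geq c\}) \geq -\int_0^{w(c)} \rho_*^q + c \, I_*(w(c)) \, (1-\xi_*(w(c))) - o(1).\]
Letting $c \to 0$ gives $\mathcal{Y}(\varphi;D) \geq -\vol(B) + \omega \, \vartheta^{n-2} \cosh u_\infty$. When we add this to \eqref{sheets}, the terms involving $\vartheta$ cancel. The last identity in Lemma \ref{model}(b) completes the proof. \\

\section{Proof of Theorem \ref{main}}

We begin with metrics which are hyperbolic near infinity. For a bounded set $\Omega \subset M$ of finite perimeter, $\area(\partial \Omega)$ includes the part of $\partial M$ not covered by $\Omega$. In particular, the empty set has boundary $\partial M$. Let
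\[\mathcal{F}(\Omega) = F(\area(\partial \Omega)) - \vol(\Omega).\]

\begin{proposition}
\label{cut}
Suppose that $g=\bar{g}$ outside a compact set, that $\partial M$ is minimal, and that $\inf_\Omega \area(\partial \Omega) > A_m$. If $f = \max\{-R_g-n(n-1),0\}$ is at most $1$, then
\[V(M,g) \geq V_m - \inf \mathcal{F} - C \int_M f,\]
where $C$ depends only on $n$ and a positive lower bound for $m$.
\end{proposition}

\textbf{Proof.}
Let $F_0(A)$ be the volume of the hyperbolic ball with boundary area $A$. The hyperbolic isoperimetric inequality gives $\vol(\Omega) \leq F_0(\area(\partial \Omega)) + O(1)$. Since $F-F_0$ is bounded, $\inf \mathcal{F} > -\infty$.

Given $\varepsilon>0$, choose $\Omega_0$ with $\mathcal{F}(\Omega_0) \leq \inf \mathcal{F} + \varepsilon$. Choose a compactly supported smooth function $0 \leq \chi \leq 1$ which equals $1$ on $\Omega_0$ and near $\partial M$. The functional $F(\area(\partial \Omega)) - \int_\Omega \chi$ does not increase when we intersect $\Omega$ with a large coordinate ball. It therefore has a bounded minimizer $\Omega$, and
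\begin{equation}
\label{almost}
\mathcal{F}(\Omega) \leq \inf \mathcal{F} + \varepsilon.
\end{equation}
Let $A_1 = \area(\partial \Omega) > A_m$ and $h = (n-1)b = 1/F'(A_1) > 0$.

A thin collar of $\partial M$ is foliated by equidistant hypersurfaces of mean curvature at most $h/2$. Suppose that adding the collar to $\Omega$ adds volume $z>0$. By the divergence theorem it adds area at most $hz/2$, so the functional decreases. Thus $\Omega$ contains a neighborhood of $\partial M$.

As $F'$ has a positive lower bound, $\Omega$ is an almost minimizer of perimeter. Its boundary is therefore smooth away from a compact set of dimension at most $n-8$ (see \cite{Maggi}), and has mean curvature $H = h\chi \leq h$.

Assume first that $\partial \Omega$ is smooth, as is always the case for $n \leq 7$. Let $E$ be the closure of $M \setminus \Omega$, and let $\sigma$ be the area measure on $\Sigma = \partial \Omega$. Comparing with $\Omega \cup G$ in \eqref{almost}, we get
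\[F(P(G) + \sigma(\Sigma \setminus G)) \geq F(A_1) + \vol(G) - \varepsilon.\]
Since $F^{-1}$ is Lipschitz, \eqref{iso} holds with $C\varepsilon$ in place of $\varepsilon$.

The minimizing property of $\Omega$ also gives $\sigma(G) \leq P(G)$. Hence, for $\rho = \varphi^2$,
\[b \int_\Sigma (\rho-L)_+ \leq b \int_{\{\rho>L\}} |\nabla \rho| \leq \int_{\{\rho>L\}} \Big ( \frac{1}{k} |\nabla \varphi|^2 + kb^2 \rho \Big ).\]
So \eqref{trace} holds as soon as $U(\rho) \geq (kb^2+1)\rho + 1$ for $\rho \geq L$.

If $\partial \Omega$ is singular, Appendix \ref{app.smooth} provides a smooth domain $E$ with $\vol(M \setminus E) \geq \vol(\Omega)$, and a measure $\sigma$, for which \eqref{iso} and \eqref{trace} hold with $C\varepsilon$ in place of $\varepsilon$. In both cases, $L$ depends only on $n$ and a lower bound for $m$. Corollary \ref{double} and Proposition \ref{energy} yield
\[V(M,g) \geq \vol(\Omega) + V(E,g) \geq V_m - \mathcal{F}(\Omega) - C \Big ( \varepsilon + \int_M f \Big ).\]
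The assertion follows from \eqref{almost} by letting $\varepsilon \to 0$. \\

Now let $(M,g)$ satisfy the assumptions of Theorem \ref{main}. By Lemma \ref{model}(e), we may assume that $\area(\partial M) = A_m$. Appendix \ref{app.approx} provides metrics $g_i$, each hyperbolic outside a compact set, with the following properties:
\begin{itemize}
\item $g_i \to g$ uniformly, and $g_i=g$ on any given compact set for large $i$.
\item $V(M,g_i) \to V(M,g)$.
\item The functions $f_i = \max\{-R_{g_i}-n(n-1),0\}$ tend to $0$ in $L^1$ and $L^\infty$.
\end{itemize}
Every enclosing hypersurface has $g_i$-area at least $A_m-o(1)$. So we can apply Proposition \ref{cut} to $g_i$ with suitable masses $m_i<m$, $m_i \to m$. Denoting the functional by $\mathcal{F}_i$, we obtain
\begin{equation}
\label{conclusion}
V(M,g_i) \geq V_{m_i} - \inf \mathcal{F}_i - o(1).
\end{equation}
Since $\inf \mathcal{F}_i \leq \mathcal{F}_i(\emptyset) = F_{m_i}(A_m) \to 0$, it follows that $V(M,g) \geq V_m$.

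\medskip
It remains to discuss equality, so assume that $V(M,g) = V_m$. Then $\inf \mathcal{F}_i \to 0$ by \eqref{conclusion}. For $A \geq A_m$ we have $F_{m_i}'(A) \leq F_m'(A)$, and hence $F_{m_i}(A) \leq F_m(A) + o(1)$ uniformly in $A$. It follows that \eqref{iso} holds for $(E,g) = (M,g_i)$, with mass $m$, $r_1=0$, $b=0$, $\sigma$ the area measure, and errors $\varepsilon_i \to 0$. Condition \eqref{trace} is trivial for large $L$, because $H=0$. Let $\varphi_i$ minimize the corresponding functional $J_i$. Then
\begin{equation}
\label{tight}
V_m - o(1) \leq J_i(\varphi_i) \leq V(M,g_i) \to V_m.
\end{equation}

We rerun the proof of Proposition \ref{energy} with test functions arbitrarily close to $\varphi_i$ in $H^1$. Since $b=0$, we can take $\xi_+ = \xi_- = \bar{\xi}(y)$ at all levels, where $\bar{\xi}(y)$ is $\zeta(y)$ for $y \geq 0$ and $\eta(-y)$ for $y \leq 0$. Then $\Xi + K(y) = \bar{\xi}(y) I(|y|)$. So $\Lambda=0$ for $t \geq 1$, and
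\[\Lambda \geq \bar{\xi}(y) \, \big( I(\min\{w_+,w_-\}) - A_m \big) - C\varepsilon_i\]
for $t<1$. By \eqref{tight}, all the nonnegative quantities that we discarded tend to zero. These are:
\begin{itemize}
\item the integrals over $\{\rho \leq L\}$ of the last two terms in \eqref{pointwise} and of $(R_{g_i}+n(n-1))_+ \, \rho$;
\item the volume of $\{\rho>L\}$;
\item the integral $\int_0^1 \bar{\xi}(y) \, (I(\min\{w_+,w_-\}) - A_m) \, dt$.
\end{itemize}
As $U$ is strictly convex and $dy$ is the distribution of volume, the last term in \eqref{pointwise} shows that $\bar{\rho}(y(t)) \to t$ for each $t \in (0,1)$. Hence $\min\{w_+,w_-\} \to 0$ in measure on $(0,1)$. Therefore $w_+(t) \to 0$ for $t<\bar{\rho}(0)$, and $w_-(t) \to 0$ for $t>\bar{\rho}(0)$.

The Euler-Lagrange equation of $\varphi_i$ has a superlinear absorption term, so the Keller-Osserman estimate bounds $\varphi_i$ locally. A subsequence then converges locally in $C^1$ on $E_+$ and $E_-$, and smoothly in their interiors. The limit $\rho = \varphi^2$ satisfies $\bar{\rho}(0) \leq \rho \leq 1$ on $E_+$ and $\rho \leq \bar{\rho}(0)$ on $E_-$. In particular, $\rho = \bar{\rho}(0)$ on $\partial M$. Moreover, $R_g = -n(n-1)$, and $\rho<1$ on $E_+$ by the strong maximum principle.

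We can thus define a function $r \geq 0$ on $M=E_+$ by requiring that $\rho$ equal the value of $\bar{\rho}_+$ at radius $r$. The square in \eqref{pointwise} gives $|\nabla r| = 1$. The Euler-Lagrange equation then gives $\Delta r = (n-1) \dot{s}/s$. Hence $M = \partial M \times [0,\infty)$, and $\partial M$ is connected.

We next show that $\hat{g} = \rho^{1/k} g$ is Einstein on $E_+$. Let $\hat{g}_i$ be the conformal metric defined by $\varphi_i$. Since $\varphi_i$ is a critical point,
\[J_i(\psi\varphi_i) - J_i(\varphi_i) = Q_i(\psi) := \int_X \Big ( \frac{1}{k} |\nabla \psi|^2 + U(\psi^2) \Big ) \, d\!\vol_{\hat{g}_i}.\]
On each compact set, $Q_i(\psi)$ controls the square of the $H^1$-norm of $\psi-1$ and the integral of $|\psi-1|^{2q}$. Let $\kappa$ be a symmetric tensor with compact support in the interior of $E_+$, and change $g_i$ on $E_+$ so that $\hat{g}_i$ becomes $\hat{g}_i + \theta\kappa$. For small $|\theta|$, the quantity $V-J(\psi\varphi_i)$ is then at most
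\begin{align*}
o(1) - Q_i &+ \frac{\theta}{2(n-1)} \int \langle \Ric_{\hat{g}_i} + (n-1)\hat{g}_i,\kappa \rangle \, d\!\vol_{\hat{g}_i} \\
&+ C|\theta| \, (Q_i^{1/2}+Q_i) + C\theta^2.
\end{align*}
By Corollary \ref{double}, its supremum over $\psi$ is nonnegative. Letting $i \to \infty$, we get $\theta \int \langle \Ric_{\hat{g}} + (n-1)\hat{g},\kappa \rangle \geq -C\theta^2$ for both signs of $\theta$. Hence $\Ric_{\hat{g}} = -(n-1)\hat{g}$.

With respect to $\hat{g}$, the function $u_+(r)$ has unit gradient, and its level sets have mean curvature $(n-1) \coth u_+$. The Riccati equation shows that they are umbilic. Thus $\hat{g} = du_+^2 + \sinh^2 u_+ \, \gamma_0$ and $g = dr^2 + s^2 \gamma_0$, where $\Ric_{\gamma_0} = (n-2)\gamma_0$. The volume of $\gamma_0$ is $A_m s_0^{1-n} = \omega$. By Bishop's theorem, $\gamma_0$ is the round metric, and so $g$ is isometric to $\bar{g}_m$.

\appendix

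\section{Proof of Lemma \ref{model}}
\label{app.model}

Put $p = m s^{2-n}$, so that $\dot{s}^2 = 1+s^2-p$ and $s\ddot{s} = s^2+kp$.

\smallskip
(a) and (b). Since $\dot{s} < \sqrt{1+s^2}$, we have $\ell > \operatorname{arsinh}(1/s)$. Hence
\[\sinh u_- \leq \sinh u_+ < s.\]
This gives $\bar{\rho}<1$ and the upper bounds in (a). At infinity, $\sinh u_+ = s(1+O(s^{-n}))$ and $\zeta = O(s^{-n})$.

The metrics $\bar{\rho}_\pm^{1/k} \bar{g}_m$ have scalar curvature $-n(n-1)$. This is equivalent to
\[(\zeta I)' = U'(\bar{\rho}_+) - k\zeta^2, \qquad (\eta I)' = k\eta^2 - U'(\bar{\rho}_-).\]
So $\zeta I$ decreases to $0$, and $\zeta$ is positive and decreasing. As $\eta>0$, the function $\bar{\rho}$ is increasing. Integration gives the first two identities in (b).

For the third identity, let $w$ correspond to $s=R$. Then $\vol(B) + \int_{-\infty}^w \bar{\rho}^q$ is the volume of the hyperbolic ball of radius $u_+(w)$. This equals $\vol(\{s \leq R\},\bar{g}) + O(R^{-1})$.

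\smallskip
(c) Write $S = \sinh u_-$ and $T = \cosh u_-$. A computation gives
\[s^2 \dot{\eta} = N := \frac{n}{2} \, p - T(T+\dot{s}),\]
and at a zero of $N$ we have
\[s\dot{N} = (T+\dot{s}) \, (S^2 - (n-1) T \dot{s}).\]
We claim that $N>0$ whenever $S^2 \geq (n-1) T \dot{s}$.

If $n \geq 4$, we use $p > T^2-\dot{s}^2$ and $\dot{s} < T/(n-1)$. They give
\[2N > (T+\dot{s}) \, ((n-2)T - n\dot{s}) \geq 0.\]

If $n=3$, then $\dot{s} \leq S/2 < s/2$, so $p/(1+s^2) > \frac{3}{4}$. At radius $s/z$, where $0<z \leq 1$, the same ratio is at least $\frac{3}{4} z^3$. Therefore
\[\sqrt{1+s^2} \, \Big ( \ell - \operatorname{arsinh} \frac{1}{s} \Big ) \geq \int_0^1 \Big ( \big(1-\tfrac{3}{4} z^3\big)^{-\frac{1}{2}} - 1 \Big ) \, dz \geq \frac{3}{32} + \frac{27}{896}.\]
By the convexity of $\sinh$, we get $s/S \geq s \sinh \ell \geq 1+\frac{111}{896} > \frac{\sqrt{5}}{2}$. Hence
\[2N = 1 + 3s^2 - 3\dot{s}^2 - 2S^2 - 2T\dot{s} \geq 1 + 3s^2 - \tfrac{15}{4} S^2 > 0.\]

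The claim shows that $\dot{N}<0$ at every zero of $N$. So $\eta$ is either monotone, or first increasing and then decreasing. Let $w_\sharp = \sup\{w: \eta(w) \geq \eta_0\}$. The function $\eta - \dot{s}/s = T/s$ is decreasing, so $\dot{s}/s \geq b$ for $w \leq w_\sharp$.

\smallskip
(d) The function $I'$ increases while $p>\frac{2}{n}$ and decreases afterwards. Let $w_* = \sup\{w: I'(w) \geq (n-1)b\}$. Then $w_* \geq w_\sharp$, and $I' \geq (n-1)b$ on $[0,w_*]$. The assertion is clear if $w_*=\infty$, so assume that $w_*$ is finite.

Suppose that $y \leq w_*$, so that $y+w \leq 2w_*$. We have
\[I(2w_*) \leq I(w_*) + (n-1) b w_* \leq 2I(w_*).\]
On $[w_*,2w_*]$, the radius $s$ thus grows by a factor of at most $2^{1/(n-1)}$, while $\dot{s}$ increases. Hence $I' \geq 2^{-1/(n-1)} (n-1) b \geq (n-2) b$ on $[0,2w_*]$, which suffices.

Suppose next that $y \geq w_*$. At $w_*$ we have $\dot{s}/s = b$ and $p \leq \frac{2}{n}$. The latter gives $1+s^2 \leq \frac{n}{n-2} \dot{s}^2$. Therefore
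\[\zeta(y) \leq \zeta(w_*) \leq \Big ( \sqrt{\tfrac{n}{n-2}} - 1 \Big ) \, b \leq \frac{b}{n-2},\]
and so $(n-3) b \zeta(y) \leq 2b^2$.

\smallskip
(e) Use $z = \dot{s} \in [0,\infty)$ as the radial coordinate. For fixed $z$, the radius $s=s(z,m)$ is strictly increasing in $m$. The volume element is $\omega \, \Psi(s,z) \, dz$, where
\[\Psi(s,z) = \frac{s^{n-1}}{\ddot{s}} = \frac{2s^n}{ns^2+(n-2)(1-z^2)}, \qquad \frac{\partial \Psi}{\partial s} = \frac{2n(n-2) \, s^{n-1} p}{(ns^2+(n-2)(1-z^2))^2} > 0.\]
Since $s(z,m')-s(z,m) = O(z^{1-n})$, it makes no difference in the limit whether we truncate at fixed $z$ or at fixed $s$. Thus
\[V_{m'}-V_m = \omega \int_0^\infty \big( \Psi(s(z,m'),z) - \Psi(s(z,m),z) \big) \, dz.\]
This is continuous in $m'$, and positive for $m'>m$.

\section{Smoothing the cut}
\label{app.smooth}

This appendix is needed only for $n \geq 8$. The following lemma is a version of Gromov's smoothing procedure \cite{Gromov}; see also \cite{BZ2}.

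\begin{lemma}
\label{smoothing}
Let $\Omega$ be a compact region containing a neighborhood of $\partial M$, and let $h_0$ be a continuous function on $M$. Suppose that, whenever $z \in \partial \Omega$ is a nearest point of $\Omega$ to some exterior point, there is a smooth local hypersurface in $\Omega$ through $z$ whose outward mean curvature at $z$ is at most $h_0(z)$. Then for each $\delta>0$ there is a smooth region which contains $\Omega$, lies in its $\delta$-neighborhood, and has mean curvature at most $h_0+\delta$. As $\delta \to 0$, the boundaries converge locally in $C^1$ wherever $\partial \Omega$ is of class $C^1$.
\end{lemma}

\textbf{Proof.}
Let $d$ be the distance from $\Omega$, and fix $t \ll \delta$. For $x \in \{d=t\}$, take the given hypersurface at a nearest point. Bend it slightly into $\Omega$, so that the distance from it is smooth near $x$. Add to this distance a small multiple of $\operatorname{dist}(x,\cdot)^2$, and call the result $d_x$.

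By the Riccati equation, the level sets of $d_x$ have mean curvature less than $h_0+\delta$ on a small ball $B_x$ about $x$. Moreover, $d_x(x)=t$, and $d_x>d$ on $\partial B_x$. For small $\delta_x>0$, the set $O_x = B_x \cap \{d_x < t+\delta_x\}$ contains $x$, and its closure meets $\partial B_x$ only in $\{d<t\}$.

Finitely many of the sets $O_x$ cover $\{d=t\}$. Near its boundary, their union with $\{d \leq t\}$ has the form $\{\min_i v_i<0\}$, where $v_i = d_{x_i}-t-\delta_{x_i}$. For generic $\delta_{x_i}$, the gradients of the functions $v_i$ which vanish at a given boundary point are linearly independent.

Replace $\min_i v_i$ by $v = -\beta \log \sum_i e^{-v_i/\beta}$, cutting off each summand near $\partial B_{x_i}$, where it is exponentially small. Up to negligible errors, $\nabla v = \sum_i \lambda_i \nabla v_i$ with weights $\lambda_i \geq 0$ of sum $1$, and
\[\nabla^2 v = \sum_i \lambda_i \nabla^2 v_i - \beta^{-1} \sum_i \lambda_i \, (dv_i-dv) \otimes (dv_i-dv).\]
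Consider points of $\{v=0\}$ as $\beta \to 0$. If one weight tends to $1$, the mean curvature is at most that of the corresponding piece plus $o(1)$. Otherwise, linear independence forces the mean curvature to tend to $-\infty$. So $\{v \leq 0\}$ is as required for small $\beta$.

Its normal is nearly proportional to a convex combination of directions of shortest geodesics from $\Omega$. This gives the $C^1$ convergence. \\

Let $\Omega$, $A_1$, $h$, and $\varepsilon$ be as in the proof of Proposition \ref{cut}, and choose $\theta \in (0,1)$ with $\theta(1+A_1) \leq \varepsilon$. At a nearest point to an exterior point, the tangent cone of $\partial \Omega$ lies in a half-space, so the point is regular. Lemma \ref{smoothing} gives a smooth region $\Omega' \supset \Omega$ with mean curvature at most $h+\theta$, in an arbitrarily small neighborhood of $\Omega$.

Let $\Omega''$ minimize $\area + \vol$ among bounded sets containing $\Omega'$. The $t$-neighborhood of $\Omega$ has boundary area at most $A_1+o(1)$ as $t \to 0$, by the Riccati equation along the normal geodesics from the regular part. Using it as a competitor, we can arrange that $\area(\partial \Omega'') \leq A_1+\theta$.

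By the regularity theory for obstacle problems (cf. \cite{HI}, Theorem 1.3, and \cite{Maggi}), $\partial \Omega''$ is of class $C^1$ near $\partial \Omega'' \cap \partial \Omega'$. Elsewhere it is smooth with mean curvature $-1$, apart from a compact singular set $\mathcal{S}$ of dimension at most $n-8$ which is disjoint from $\partial \Omega'$.

We apply Lemma \ref{smoothing} to $\Omega''$, with $-1 \leq h_0 \leq h+\theta$, $h_0=-1$ near $\mathcal{S}$, and $h_0=h+\theta$ near $\partial \Omega'$. This gives smooth regions $\Omega_j \supset \Omega''$ converging to $\Omega''$. Their boundaries $\Sigma$ satisfy $H \leq h+2\theta$ everywhere, and $H<0$ on a fixed neighborhood $N_0$ of $\mathcal{S}$. Let $E$ be the closure of $M \setminus \Omega_j$. By the $C^1$ convergence away from $\mathcal{S}$, there is a constant $C_1$, independent of $j$, such that
\begin{equation}
\label{trace1}
\area(G \cap \Sigma \setminus N_0) \leq C_1 \, (P(G)+\vol(G))
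\end{equation}
for all bounded $G \subset E$.

Given $0<\delta \leq \theta$, cover $\mathcal{S}$ by a finite union of balls $N_1 \subset N_0$ with $\area(\partial N_1) + \vol(N_1) \leq \delta$. Put $\Sigma_0 = \Sigma \setminus \bar{N}_1$. For large $j$ we have $\area(\Sigma_0) \leq \area(\partial \Omega'')+\delta$. We now use $\Omega_j \cup N_1 \cup G$ as a competitor, first in \eqref{almost} and then for $\Omega''$. For large $j$, this gives
\begin{gather}
P(G) + \area(\Sigma_0 \setminus G) \geq I(\vol(G)) - C\varepsilon, \notag \\
\area(\Sigma_0 \cap G) \leq P(G) + \vol(G) + 4\delta. \label{trace2}
\end{gather}
Taking $G = \emptyset$ shows that $|\area(\Sigma_0)-A_1| \leq C\varepsilon$. Let $\sigma$ be the area measure on $\Sigma_0$, rescaled to have mass $A_1$. Then \eqref{iso} holds with error $C\varepsilon$.

Finally, let $\rho=\varphi^2$ and $1<L<L'$. Apply \eqref{trace2} to the sets $\{\rho>t\}$ with $L<t<L'$, and \eqref{trace1} to those with $t>L'$. We obtain
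\begin{align*}
\int_\Sigma H\rho \leq{}& h \int_\Sigma \min\{\rho,L\} \, d\sigma + CL\varepsilon + CL'\delta \\
&+ C \int_{\{\rho>L\}} (|\nabla \rho|+\rho) + CC_1 \int_{\{\rho>L'\}} (|\nabla \rho|+\rho),
\end{align*}
where $C$ depends only on $n$ and a lower bound for $m$. Since $U$ is superlinear and $|\nabla \rho| = 2\varphi|\nabla \varphi|$, the last two integrals can be absorbed by the last term in \eqref{trace}. To do so, choose first $L$ in terms of $C$, and then $L'$ in terms of $C$ and $C_1$. Taking $\delta \leq \varepsilon/L'$ and $j$ large, we obtain \eqref{trace} with error $C\varepsilon$.

\section{Approximation at infinity}
\label{app.approx}

We construct the metrics $g_i$ used in the proof of Theorem \ref{main}. Suppose first that $g-\bar{g}$ and its first two derivatives are $O(s^{-\tau})$. Then it suffices to interpolate between $g$ and $\bar{g}$ on $\{R \leq s \leq 2R\}$. The error in the scalar curvature is $O(R^{-\tau})$ pointwise and $O(R^{n-1-\tau})$ in $L^1$, and the renormalized volume changes by $O(R^{n-1-\tau})$.

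In general we smooth the end first. For large $R$, choose a metric on hyperbolic space which is $C^1$-close to $\bar{g}$ and equals $g$ on $\{s \geq R\}$. Let $g(t)$ be its evolution under the normalized Ricci-DeTurck flow with background metric $\bar{g}$. By \cite{Simon} and \cite{SSS}, the flow exists for a short time, stays uniformly close to $\bar{g}$, and attains its initial value locally smoothly. It satisfies $|\bar{D}g(t)| \leq C$, $|\bar{D}^2 g(t)| \leq Ct^{-1/2}$, and
\[(\partial_t - g^{ij} \bar{D}_i \bar{D}_j) \, |g(t)-\bar{g}|^2 \leq C \, |g(t)-\bar{g}|^2.\]
The maximum principle gives $|g(t)-\bar{g}| \leq Cs^{-\tau}$, uniformly in $t$. By interior estimates, the derivatives decay at the same rate for each fixed $t>0$.

The function $v = R_{g(t)}+n(n-1)$ satisfies
\[\partial_t v \geq \Delta v + \langle W,\nabla v \rangle - 2(n-1) \, v,\]
where the DeTurck vector field $W$ is bounded. We have $v \geq 0$ on $\{s \geq R\}$ at $t=0$, and $v \geq -o(1)$ on $\{s=2R\}$ as $t \to 0$. Comparison with negative multiples of $e^{Ct} s^{-n}$ shows that $v \geq -o(1) \, s^{-n}$ on $\{s \geq 2R\}$ as $t \to 0$. The comparison principle applies because the bound $|v| \leq Ct^{-1/2}$ is integrable in time: integrate the positive part of the difference against a rapidly decaying exponential weight, and use Gronwall's inequality.

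Now interpolate between $g$ and $g(t)$ on $\{2R \leq s \leq 3R\}$. As $t \to 0$, the resulting metrics converge uniformly to $g$, and their renormalized volumes converge by dominated convergence. The negative part of the scalar curvature plus $n(n-1)$ tends to $0$ in $L^1$ and $L^\infty$. For fixed $t$, the cut-off in the first paragraph applies. A diagonal sequence with $R \to \infty$ has all the required properties.

\end{document}
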